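# Vizing's Theorem for multigraphs with a precolored matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the theorem of Vizing and Gupta, a multigraph $G$ with maximum degree $\Delta(G)$ and maximum multiplicity $\mu(G)$ has a proper edge coloring with $\Delta(G)+\mu(G)$ colors. Edwards et al. conjectured that such a coloring can be made to agree with any precoloring of an induced matching, and showed that for simple graphs the word "induced" cannot be omitted. Cao, Chen, Jing, Qi and Shan proved the extension for $\mu(G)\ge2$ when the precolored edges are at pairwise distance at least $3$. We show that no distance condition is needed when $\mu(G)\ge6$: every precoloring of every matching extends. The palette cannot be reduced, and the matching cannot be replaced by a subgraph of maximum degree $2$. For $2\le\mu(G)\le5$ we obtain the same conclusion with at most two extra colors.

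## 1 Introduction

Terminology not defined here is that of Stiebitz, Scheide, Toft and Favrholdt [10]. All graphs are finite and loopless, and parallel edges are allowed. We write $\Delta(G)$ for the maximum degree of a graph $G$ and $\mu(G)$ for the largest number of edges joining two vertices. A *$k$-edge-coloring* gives each edge a color from the palette $[k]=\{1,\dots,k\}$ so that edges with a common endvertex get different colors, and $\chi'(G)$ is the smallest $k$ for which one exists. A set of edges is a *distance-$t$ matching* if every path between endvertices of two different edges of the set has length at least $t$. The case $t=1$ is that of an arbitrary matching, and the case $t=2$ is that of an induced matching.

Vizing [11] and Gupta [8] proved that $\chi'(G)\le\Delta(G)+\mu(G)$. Edwards, Girão, van den Heuvel, Kang, Puleo and Sereni [6, Question 1] asked for conditions under which a precolored matching extends to an edge coloring from the palette $[\Delta(G)+\mu(G)]$. Berge and Fournier [2] had shown that it always does if the precoloring uses a single color. Strengthening a conjecture of Albertson and Moore [1], Edwards et al. conjectured that every precolored distance-$2$ matching extends. They also constructed simple graphs with a precolored matching that does not extend. Girão and Kang [7] proved that distance $9$ suffices, and Cao, Chen, Jing, Qi and Shan [3] proved that distance $3$ suffices when $\mu(G)\ge2$. For arbitrary matchings, a recent theorem of Chen, Folz and Shan [4] gives an extension with three extra colors.

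We prove that for multiplicity at least $6$, neither a distance condition nor an extra color is needed.

**Theorem 1.1.** *Let $G$ be a multigraph with $\mu(G)\ge6$ and let $M$ be any matching of $G$. Every precoloring of $M$ from the palette $[\Delta(G)+\mu(G)]$ extends to a $(\Delta(G)+\mu(G))$-edge-coloring of $G$.*

**Theorem 1.2.** *The conclusion of Theorem 1.1 holds with $\Delta(G)+\mu(G)+1$ colors if $\mu(G)\ge4$, and with $\Delta(G)+\mu(G)+2$ colors if $\mu(G)\ge2$.*

For $\mu(G)\ge6$, Theorem 1.1 answers the question of Edwards et al. and is stronger than their conjecture. By comparison, the direct deduction from the List Coloring Conjecture in [6] would give only $\Delta(G)+\mu(G)+2$ colors.

The theorem is sharp in two ways. Let $T$ be a triangle with every edge of multiplicity $\mu$. First, $\chi'(T)=\Delta(T)+\mu$, so the palette cannot be smaller. Second, attach two pendant edges to each vertex of $T$, and precolor the three pairs with $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$. The palette now has $3\mu+2$ colors, but only $3\mu-1$ of them can appear on the $3\mu$ edges of $T$. So precolored paths of length two cannot be allowed.

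We do not settle the conjecture of Edwards et al. in full. Our method gives nothing for simple graphs, and we do not know whether Theorem 1.1 holds for $2\le\mu(G)\le5$. The case $\mu(G)=2$ is likely to be hard. Attaching a precolored pendant edge to every vertex shows that it would imply that every simple graph $G$ has total chromatic number at most $\Delta(G)+3$, whereas the bound proved in [4] for all simple graphs is $\Delta(G)+4$.

Deleting the precolored edges leaves at most one forbidden color at each vertex. Theorems 1.1 and 1.2 therefore follow by applying the next statement to $G-M$.

**Theorem 1.3.** *Let $\Delta\ge1$, $r\in\{1,2,3\}$ and $\mu\ge2r$ be integers, and let $k=\Delta+\mu+3-r$. Let $G$ be a graph with $\mu(G)\le\mu$. For each vertex $v$, let $C(v)\subseteq[k]$ satisfy $|C(v)|\le1$ and $d_G(v)+|C(v)|\le\Delta$. Then $G$ has a $k$-edge-coloring in which, for every $v$, no edge at $v$ has its color in $C(v)$.*

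Taking $r=3$ and $\Delta=\Delta(G)+1$ gives the following extension form of Vizing's conjectured bound on the total chromatic number.

**Corollary 1.4.** *If $\mu(G)\ge6$, then every proper vertex coloring of $G$ from $[\Delta(G)+\mu(G)+1]$ extends to a total coloring from the same palette.*

The proof uses two results as black boxes. The first is the Goldberg–Seymour Conjecture, proved by Chen, Jing and Zang. For a graph $J$, let $e_J(Y)$ be the number of edges with both ends in the vertex set $Y$.

**Theorem 1.5** [5]**.** *Let $J$ be a graph and let $t\ge\Delta(J)+1$ be an integer. If $2e_J(Y)\le t(|Y|-1)$ for every $Y\subseteq V(J)$ of odd size at least $3$, then $\chi'(J)\le t$.*

**Theorem 1.6** [4, Theorem 1.5]**.** *Let $J$ be a graph, let $k\ge\chi'(J)+3$, and let $C(v)\subseteq[k]$ with $|C(v)|\le1$ for each $v\in V(J)$. Then $J$ has a $k$-edge-coloring in which, for every $v$, no edge at $v$ has its color in $C(v)$.*

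Maximal dense subgraphs are the main tool of [3], and Theorems 1.5 and 1.6 are combined in [4] to bound the total chromatic number. In that problem the vertex colors may be chosen. Here they are prescribed and may repeat arbitrarily inside a dense subgraph, and most of our work deals with these repetitions.

In Section 2 we isolate the dense subgraphs and color all other edges. In Section 3 we give a numerical condition under which this coloring extends into a dense subgraph. In Section 4 we choose the coloring so that the condition holds, which proves Theorem 1.3.

## 2 Dense subgraphs

From now on $\Delta,r,\mu,k,G$ and the sets $C(v)$ are as in Theorem 1.3. Let
$$\ell=k-3=\Delta+\mu-r,$$
so that $\ell\ge\Delta+1$. For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges of $G$ with exactly one end in $X$. A $k$-edge-coloring of a subgraph of $G$ is *valid* if, for every $v$, no edge at $v$ has its color in $C(v)$.

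The first lemma rests on the known fact that maximal dense subgraphs are disjoint (see [3, Lemma 2.1]). We include the short argument.

**Lemma 2.1.** *There is a family $\mathcal X$ of pairwise disjoint vertex sets with the following properties, where $G_1$ is obtained from $G$ by deleting every edge that has both ends in one member of $\mathcal X$.*

*(a) Each $X\in\mathcal X$ has odd size at least $3$, and $2e_G(X)\ge\ell(|X|-1)+2$.*

*(b) $G_1$ has an $\ell$-edge-coloring $\psi$ in which, for each $X\in\mathcal X$, the edges of $\partial(X)$ have distinct colors.*

*Proof.* Let $G_0$ be an edge-maximal spanning subgraph of $G$ with $\chi'(G_0)\le\ell$, and let $\psi$ be an $\ell$-edge-coloring of $G_0$. Write $e(Y)=e_{G_0}(Y)$. Every set $Y$ of odd size satisfies $2e(Y)\le\ell(|Y|-1)$. Call such a set *tight* if equality holds. If $f\in E(G)\setminus E(G_0)$, then Theorem 1.5 applied to $G_0+f$ shows that some tight set contains both ends of $f$.

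Let $Y$ and $Y'$ be intersecting tight sets. If $|Y\cap Y'|$ were even, then $Y\setminus Y'$ and $Y'\setminus Y$ would have odd size, and we would get
$$\begin{aligned}\ell(|Y|+|Y'|-2)&=2e(Y)+2e(Y')\le 2e(Y\setminus Y')+2e(Y'\setminus Y)+2\Delta|Y\cap Y'|\\&\le\ell(|Y|+|Y'|-2)-2(\ell-\Delta)|Y\cap Y'|,\end{aligned}$$
which is impossible. So $|Y\cap Y'|$ is odd. Now $e(Y\cup Y')\ge e(Y)+e(Y')-e(Y\cap Y')$ shows that $Y\cup Y'$ is tight. Hence the maximal tight sets are pairwise disjoint.

Let $\mathcal X$ consist of the maximal tight sets that contain both ends of an edge of $E(G)\setminus E(G_0)$. Then (a) holds and $G_1\subseteq G_0$. In a tight set $X$, every color of $\psi$ appears on exactly $(|X|-1)/2$ edges inside $X$, and hence on at most one edge of $\partial(X)$. This gives (b). ∎

Fix $\mathcal X$ and $G_1$. Given a valid coloring $\varphi$ of $G_1$ and a vertex $v$, let $F(v)$ be the union of $C(v)$ and the set of colors on the edges of $G_1$ at $v$. Thus
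$$|F(v)|=d_{G_1}(v)+|C(v)|\le\Delta .$$
For $X\in\mathcal X$, put
$$q(X)=\Big|\bigcup_{v\in X}F(v)\Big|\qquad\text{and}\qquad\mathcal C(X)=\{C(v):v\in X\}.$$
We call $\varphi$ *spread* if every $X\in\mathcal X$ satisfies
$$q(X)\ge|\partial(X)|+3-\sum_{A\in\mathcal C(X)}(3-|A|).\tag{1}$$
The right side of (1) does not depend on $\varphi$. To obtain a spread coloring we use a bipartite gadget in the spirit of Meredith [9].

**Lemma 2.2.** *$G_1$ has a valid coloring that is spread.*

*Proof.* We construct a graph $G_2$ from $G_1$ by treating each $X\in\mathcal X$ as follows. Let $p=|\mathcal C(X)|$. For each $A\in\mathcal C(X)$, identify all $v\in X$ with $C(v)=A$ into one vertex $x_A$, and put $C(x_A)=A$. No loop arises, since $X$ is independent in $G_1$.

By Lemma 2.1(b), $\psi$ remains proper, and each color of $[\ell]$ appears at no more than one of the $p$ vertices $x_A$. Add $p-1$ new vertices with no forbidden color. For each $\gamma\in[\ell]$, add a matching of $p-1$ edges colored $\gamma$ from the new vertices to vertices $x_A$ at which $\gamma$ does not yet appear. In total $\ell(p-1)$ edges are added for $X$.

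The resulting graph satisfies $\chi'(G_2)\le\ell=k-3$. By Theorem 1.6, it has a $k$-edge-coloring that avoids all forbidden colors. This induces a valid coloring $\varphi$ of $G_1$.

Fix $X\in\mathcal X$. For $\gamma\in[k]$, let $\beta_\gamma$ be the number of vertices $x_A$ such that either $\gamma\in A$ or an edge of $\partial(X)$ at $x_A$ has color $\gamma$. Then
$$\sum_\gamma\beta_\gamma=|\partial(X)|+\sum_{A\in\mathcal C(X)}|A|,$$
and exactly $q(X)$ of the numbers $\beta_\gamma$ are positive. At most $\min\{p-1,\,p-\beta_\gamma\}$ of the edges added for $X$ have color $\gamma$. Summing over $\gamma$ gives
$$\ell(p-1)\le k(p-1)-\Big(\sum_\gamma\beta_\gamma-q(X)\Big).$$
Since $k-\ell=3$, this is (1). ∎

For $X\in\mathcal X$ we use the notation
$$n=|X|,\quad H=G[X],\quad \delta(v)=\Delta-d_H(v),\quad D=\sum_{v\in X}\delta(v),\quad \rho=\mu(n-1)-\Delta .$$
The next lemma says that $H$ is not far from the complete graph with all multiplicities $\mu$.

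**Lemma 2.3.** *The following statements hold for every $X\in\mathcal X$.*

*(a) $\rho+\delta(v)=\mu(n-1)-d_H(v)\ge0$ for each $v\in X$.*

*(b) $\rho+D\le r(n-1)-2$.*

*(c) $\rho\ge1-r$, $\ D\le r(n-1)$ and $2D<k$.*

*Proof.* Statement (a) is immediate. By Lemma 2.1(a), $\Delta n-D\ge(\Delta+\mu-r)(n-1)+2$, which is (b).

Summing (a) over $X$ gives $n\rho+D\ge0$. Together with (b), this yields $(n-1)(\rho+r)\ge2$, so $\rho\ge1-r$. Then (b) gives $D\le r(n-1)+r-3\le r(n-1)$. Finally,
$$k\ge\mu n-\rho\ge2rn-r(n-1)+2+D>rn+D>2D.\qquad∎$$

## 3 Matchings in a dense subgraph

In this section we fix a valid coloring $\varphi$ of $G_1$ and a set $X\in\mathcal X$. For $v\in X$ we have $|F(v)|\le\delta(v)$. Put
$$\tau(v)=\delta(v)-|F(v)|\qquad\text{and}\qquad\tau=\sum_{v\in X}\tau(v).$$
The *weight* of a color $\gamma$ in $X$ is the number of vertices $v\in X$ with $\gamma\in F(v)$. List the $q=q(X)$ colors of positive weight as $\gamma_1,\dots,\gamma_q$, with weights $m_1\ge\dots\ge m_q$. Let
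$$S_i=\{v\in X:\gamma_i\in F(v)\}\qquad\text{and}\qquad W_i=X\setminus S_i.$$
Then
$$D=\tau+m_1+\dots+m_q.\tag{2}$$

We shall choose pairwise edge-disjoint matchings $M_1,\dots,M_q$ in this order, with $M_i$ contained in $H[W_i]$, and color $M_i$ with $\gamma_i$. Write $H_i=H-(M_1\cup\dots\cup M_{i-1})$ and $x^+=\max\{x,0\}$.

**Lemma 3.1.** *Suppose that $M_1,\dots,M_{i-1}$ have been chosen. Let $W\subseteq W_i$, and suppose that a maximum matching of $H_i[W]$ misses $h\ge2$ vertices of $W$. Let $L=\mu(|W|+h-2)$. Then the following statements hold.*

*(a) $L\le2r(n-1)-4$.*

*(b) If $m_i\ge2$, then*
$$L\le2\rho+D-m_i-\sum_{j\ne i}(m_j-2)^+\le2r(n-1)-4-D-m_i-\sum_{j\ne i}(m_j-2)^+.$$

*(c) If $i=1$, then $L\le2\rho+\delta(u)+\delta(v)$ for two distinct vertices $u,v\in W$.*

*Proof.* Let $u$ and $v$ be two of the missed vertices. All their neighbors in $H_i[W]$ are saturated. For each edge $xy$ of the matching, at most two of the pairs $ux,uy,vx,vy$ are adjacent in $H_i$, since otherwise there is an augmenting path. So the numbers of neighbors of $u$ and of $v$ in $H_i[W]$ add up to at most $|W|-h$. Hence their numbers of non-neighbors in $H_i$ add up to at least $2(|W|-1)-(|W|-h)=|W|+h-2$.

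Let $c(x)$ be the number of matchings $M_1,\dots,M_{i-1}$ that saturate $x$. If $x$ has $g$ non-neighbors in $H_i$, then Lemma 2.3(a) gives
$$\mu g\le\mu(n-1)-d_{H_i}(x)=\rho+\delta(x)+c(x).$$
Therefore
$$L\le2\rho+\delta(u)+\delta(v)+c(u)+c(v),$$
which proves (c).

For $j\ne i$, let $a_j$ be the number of vertices $x\in\{u,v\}$ such that either $x\in S_j$, or $j<i$ and $M_j$ saturates $x$. The two alternatives exclude each other, and $u,v\notin S_i$. Thus
$$L\le2\rho+\tau+\sum_{j\ne i}a_j .$$
Since $a_j\le2$, (2) gives $L\le2(\rho+D)$, and (a) follows from Lemma 2.3(b).

Now let $m_i\ge2$. Then $a_j\le2\le m_j$ for $j<i$, and $a_j\le\min\{2,m_j\}$ for $j>i$. So $a_j\le m_j-(m_j-2)^+$ for all $j\ne i$, and (2) gives the first inequality of (b). The second follows from Lemma 2.3(b). ∎

Call an index $i$ *easy* if $m_i=1$, or if there are two indices $j\ne i$ with $m_j\ge m_i-1$. Every index $i\ge3$ is easy.

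**Lemma 3.2.** *The matchings can be chosen so that each $M_i$ is a maximum matching of $H_i[W_i]$ and the following statements hold, where $h_i=|W_i|-2|M_i|$.*

*(a) If $i$ is easy, then $h_i\le1$.*

*(b) For each $v\in X$, there are at most $r+2$ indices $i$ with $v\in W_i\setminus V(M_i)$.*

*Proof.* Statement (a) holds for any choice of maximum matchings. Indeed, suppose that $i$ is easy and $h_i\ge2$, and let $m=m_i$. If $m=1$, then Lemma 3.1(a) gives $\mu(n-1)\le2r(n-1)-4$, contrary to $\mu\ge2r$. If $m\ge2$, then $D\ge3m-2$, and Lemma 3.1(b) gives
$$\begin{aligned}\mu(n-m)&\le2r(n-1)-4-(3m-2)-m-2(m-3)\\&=2r(n-1)-6(m-1)-2<2r(n-m),\end{aligned}$$
again a contradiction.

For (b), choose $M_i$ to be any maximum matching if $i\le r$. Let $i>r$ and $m=m_i$. If $m=1$, then $|W_i|=n-1$ is even, and by (a) we can take $M_i$ to be a perfect matching of $H_i[W_i]$.

Let $m\ge2$. We claim that $H_i[W]$ has a perfect matching whenever $W\subseteq W_i$ has even size and $|W|\ge n-m-1$. If not, then Lemma 3.1(b) applies. The $r$ weights $m_1,\dots,m_r$ are at least $m$, so $D\ge(r+1)m$ and
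$$\begin{aligned}\mu(n-m-1)&\le2r(n-1)-4-(r+1)m-m-r(m-2)\\&=2r(n-m-1)-2m+2r-4<2r(n-m-1).\end{aligned}$$
Here $n-m-1\ge0$, because $|W_i|\ge|W|\ge2$. This contradicts $\mu\ge2r$ and proves the claim.

So if $|W_i|$ is even, we take $M_i$ to be perfect. If $|W_i|$ is odd, we may select any $x\in W_i$ and let $M_i$ saturate exactly $W_i\setminus\{x\}$. We select a vertex that has been selected at most once before. Such a vertex exists, for otherwise $i-r-1\ge2(n-m)$, and then
$$D\ge im\ge2m(n-m)+(r+1)m\ge4(n-m)+(r+1)m>rn,$$
contrary to Lemma 2.3(c). Each vertex is thus missed at most $r$ times for $i\le r$ and at most twice for $i>r$. ∎

**Lemma 3.3.** *Let $M_1,\dots,M_q$ be as in Lemma 3.2. If*
$$\sum_{i=1}^q(h_i-1)\le\rho+\tau+(3-r)(n-1)+1,\tag{3}$$
*then $H$ has a $k$-edge-coloring in which, for every $v\in X$, no edge at $v$ has its color in $F(v)$.*

*Proof.* Color $M_i$ with $\gamma_i$ for each $i$. Let $R=H-(M_1\cup\dots\cup M_q)$ and $k'=k-q$. It suffices to show that $\chi'(R)\le k'$, since $R$ can then be colored with the colors other than $\gamma_1,\dots,\gamma_q$. We check the hypotheses of Theorem 1.5.

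Let $a=3-r$, so that $k=\Delta+\mu+a=\mu n-\rho+a$. Put $\sigma(v)=k'-d_R(v)$ and $\sigma(Y)=\sum_{v\in Y}\sigma(v)$. Let $\varepsilon(v)$ be the number of indices $i$ with $v\in W_i\setminus V(M_i)$. Exactly $q-|F(v)|-\varepsilon(v)$ of the matchings saturate $v$, so
$$\sigma(v)=\mu+a+\tau(v)-\varepsilon(v).\tag{4}$$
By Lemma 3.2(b), $\sigma(v)\ge\mu-2r+1\ge1$. Hence $k'\ge\Delta(R)+1$.

Summing (4) over $X$ and using (3), we get
$$\sigma(X)=k'+\rho+\tau+a(n-1)-\sum_{i=1}^q(h_i-1)\ge k'-1.$$
Since $n$ is odd, $\sigma(X)=k'n-2e_R(X)$ has the parity of $k'$. So $\sigma(X)\ge k'$, that is, $2e_R(X)\le k'(n-1)$.

Suppose that a proper subset $Y$ of $X$, of odd size $y\ge3$, satisfies $2e_R(Y)>k'(y-1)$. Let $z=n-y$. As $2e_R(Y)\le\mu y(y-1)$, we have $\mu y>k'$, or equivalently $\mu z<\rho+q-a$. For $v\in X\setminus Y$, (4), (2) and Lemma 2.3(b) now give
$$\begin{aligned}k'-\mu(z-1)-2\sigma(v)&>\mu(n+1)-2(\rho+q-a)-2(\mu+a+\tau)\\&=\mu(n-1)-2(\rho+q+\tau)\\&\ge\mu(n-1)-2(\rho+D)>0.\end{aligned}$$
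The vertex $v$ has at least $k'-\sigma(v)-\mu(z-1)$ edges of $R$ to $Y$, and this number therefore exceeds $\sigma(v)$. Consequently
$$2e_R(Y)\le k'y-\sigma(Y)-\sigma(X\setminus Y)=k'y-\sigma(X)\le k'(y-1),$$
a contradiction. By Theorem 1.5, $\chi'(R)\le k'$. ∎

## 4 Proof of Theorem 1.3

The members of $\mathcal X$ are pairwise disjoint. By Lemma 3.3, it therefore suffices to find a valid coloring $\varphi$ of $G_1$ such that (3) holds for every $X\in\mathcal X$, with the matchings given by Lemma 3.2. We consider two cases.

**Case 1:** $r\le2$.

Take any valid coloring of $G_1$, which exists by Lemma 2.2, and let $X\in\mathcal X$. By Lemma 3.2(a), $h_i\le1$ for $i\ge3$. If $h_i\ge2$, then $|W_i|\ge h_i$ and Lemma 3.1(a) give $2\mu(h_i-1)<2r(n-1)$, so $h_i-1<(n-1)/2$. Thus the left side of (3) is less than $n-1$. Since $\rho\ge-1$ by Lemma 2.3(c), the right side is at least $n-1$.

**Case 2:** $r=3$.

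Now $\mu\ge6$ and $k=\Delta+\mu$. For each $X\in\mathcal X$ we have $\rho\ge-2$ and $\rho+D\le3n-5$, and (3) reads
$$\sum_{i=1}^q(h_i-1)\le\rho+\tau+1.\tag{5}$$

Call a member of $\mathcal X$ *even* if every color has even weight in it. Among the valid spread colorings of $G_1$, choose $\varphi$ so that

1. the number of even members of $\mathcal X$ is minimum, and
2. subject to this, the sum of the squares of the weights, over all colors and all members of $\mathcal X$, is minimum.

Fix $X\in\mathcal X$ and use the notation of Section 3.

**Claim 1.** *Let $x\in X$ with $|F(x)|\le4$. Suppose that an edge $f\in\partial(X)$ at $x$ has color $\gamma_i$, where $m_i\ge2$. Then $X$ is not even, and there are two indices $j\ne i$ with $m_j\ge m_i-1$.*

*Proof.* Let $y$ be the other end of $f$. Recoloring $f$ with a color $\gamma\notin F(x)\cup F(y)$ gives another valid coloring. In $X$, the weight of $\gamma_i$ drops by one and stays positive, and the weight of $\gamma$ rises by one. So $q(X)$ does not decrease. If $\gamma$ had weight $m$, then the sum of the squared weights in $X$ changes by $2(m-m_i+1)$.

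Suppose that $y$ lies in some $X'\in\mathcal X$. By (2) and Lemma 2.3(c), $q(X)+q(X')<k$. So we can take $\gamma$ of weight zero in both $X$ and $X'$. Then $q(X')$ does not decrease either, and the new coloring is spread. Neither $X$ nor $X'$ is even in it. The sum of the squared weights decreases in $X$ and does not increase in $X'$. This contradicts the choice of $\varphi$.

Hence $y$ lies in no member of $\mathcal X$. Recoloring $f$ then changes weights only in $X$, and it keeps the coloring spread. We have $|F(y)|\le\Delta$, $\gamma_i\in F(y)$ and $|F(x)\setminus\{\gamma_i\}|\le3$. So there are at least $\mu-3\ge3$ choices for $\gamma$.

If $X$ were even, any of these choices would reduce the number of even members. Thus $X$ is not even. A choice of $\gamma$ makes $X$ even only if $\gamma_i$ and $\gamma$ are exactly the colors of odd weight in $X$, and this happens for at most one $\gamma$. For each of the other choices, condition 2 gives $m\ge m_i-1\ge1$. ∎

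**Claim 2.** *Suppose that $h_i\ge2$. Then $i\le2$ and $m_i\ge2$. Moreover, if $j\le i$, $v\in S_j$ and $C(v)\ne\{\gamma_j\}$, then $|F(v)|\ge5$.*

*Proof.* By Lemma 3.2(a), $i$ is not easy, so $i\le2$ and $m_i\ge2$. Let $j$ and $v$ be as stated. Then an edge of $\partial(X)$ at $v$ has color $\gamma_j$, and $m_j\ge m_i\ge2$. If $|F(v)|\le4$, Claim 1 gives two indices other than $j$ whose weights are at least $m_j-1$. Together with $j$, we have three indices of weight at least $m_i-1$. Two of them differ from $i$, so $i$ is easy, a contradiction. ∎

We now verify (5). Write $w_i=|W_i|=n-m_i$. By Claim 2, one of the following three subcases occurs.

**Subcase 2.1:** $h_i\le1$ for all $i$.

Since $h_i\equiv n-m_i\pmod 2$, the left side of (5) is minus the number of colors of odd weight. So (5) holds unless $\rho=-2$, $\tau=0$ and $X$ is even.

Suppose that all three conditions hold. By Lemma 2.3(a), $|F(v)|=\delta(v)\ge2$ for every $v\in X$. As $D<3n$, some $x\in X$ has $|F(x)|=2$. Since $|C(x)|\le1$, the vertex $x$ is incident with an edge of $\partial(X)$. The color of this edge has positive even weight, which contradicts Claim 1.

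**Subcase 2.2:** $h_2\ge2$.

Here $m_1\ge m_2\ge2$. Let $w=w_1+w_2$ and $g_i=\max\{h_i,2\}$. We claim that
$$6(w_i+g_i-2)\le\rho+n+w-3\qquad\text{for } i=1,2.\tag{6}$$
If $h_i\ge2$, then Lemma 3.1(b) bounds the left side by
$$2\rho+D-m_1-m_2+2\le\rho+(3n-5)-(2n-w)+2,$$
which is the right side. If $h_1\le1$, then $g_1=2$ and $w_1\le w_2$, so the case $i=1$ follows from the case $i=2$. Adding the two inequalities in (6) gives
$$4w+6(g_1+g_2-4)\le2\rho+2n-6.\tag{7}$$

For $v\in S_1\cap S_2$, the set $C(v)$ differs from at least one of $\{\gamma_1\}$ and $\{\gamma_2\}$. By Claim 2, $F(v)$ therefore contains at least three colors besides $\gamma_1$ and $\gamma_2$. Since $|S_1\cap S_2|\ge n-w$, we get
$$3n-5-\rho\ge D\ge(2n-w)+3(n-w),$$
that is, $4w\ge2n+\rho+5$. Substituting this in (7) yields
$$\rho\ge6(g_1+g_2-4)+11\ge g_1+g_2-2\ge\sum_{i=1}^q(h_i-1).$$
So (5) holds.

**Subcase 2.3:** $h_1\ge2$ and $h_i\le1$ for all $i\ge2$.

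Let $s$ be the number of indices $i$ with $m_i=1$. Each of them satisfies $i\ge2$ and $h_i=0$. The left side of (5) is thus at most $h_1-1-s$, and it suffices to prove that
$$s+\tau+\rho\ge h_1-2.\tag{8}$$

Let $N=\{v\in X:C(v)\ne\{\gamma_1\}\}$. Every member of $\mathcal C(X)$ other than $\{\gamma_1\}$ is $C(v)$ for some $v\in N$. The member $\{\gamma_1\}$, if present, contributes $2$ to the sum in (1). As $\varphi$ is spread,
$$q-1\ge|\partial(X)|-\sum_{v\in N}(3-|C(v)|)=\sum_{v\in X\setminus N}d_{G_1}(v)+\sum_{v\in N}(|F(v)|-3).$$
On the other hand,
$$\sum_{v\in X}|F(v)\setminus\{\gamma_1\}|=m_2+\dots+m_q\ge2(q-1)-s.$$

We combine these two inequalities, noting that $X$ is the disjoint union of $X\setminus N$, $N\cap S_1$ and $W_1$. On these three sets, $|F(v)\setminus\{\gamma_1\}|$ equals $d_{G_1}(v)$, $|F(v)|-1$ and $|F(v)|$, respectively. Hence
$$s\ge\sum_{v\in X\setminus N}d_{G_1}(v)+\sum_{v\in N\cap S_1}(|F(v)|-5)+\sum_{v\in W_1}(|F(v)|-6).$$
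The first sum is nonnegative, and so is the second by Claim 2.

Let $u,v\in W_1$ be the two vertices given by Lemma 3.1(c). Then $s\ge|F(u)|+|F(v)|-6w_1$. Since $\mu\ge6$,
$$s+\tau\ge\delta(u)+\delta(v)-6w_1\ge\mu(w_1+h_1-2)-2\rho-6w_1\ge6(h_1-2)-2\rho .$$
As $s+\tau\ge0$, it follows that
$$2(s+\tau+\rho)\ge s+\tau+2\rho\ge6(h_1-2),$$
which implies (8).

Thus (3) holds for every $X\in\mathcal X$ in both cases. By Lemma 3.3, $\varphi$ extends to a valid $k$-edge-coloring of $G$. This proves Theorem 1.3, and with it Theorems 1.1 and 1.2. ∎
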